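\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sign}{sign}

\title[Gaussian copula graphs from Glauber dynamics]{Learning Gaussian copula graphical models from Glauber dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glauber dynamics resample one coordinate of a random vector at a time. We consider recovering a graphical model with $p$ nodes, degree $d$ and edge strength $\kappa$ from one trajectory, with no assumption on mixing or on the initial state. For Gaussian models, an observation time of order $\kappa^{-2}\log p$ is known to be necessary, while the best published polynomial-time method needs $d^3\kappa^{-5}\log p$. We show that a concordance statistic of Kendall's type gives a polynomial-time algorithm that needs $O(d^2\kappa^{-2}\log p)$. This is optimal in $\kappa$ and $p$, and it also improves on the published guarantees for exhaustive search. The algorithm uses only the direction of each move and applies to all Gaussian copula models. For this class we prove that the factor $d^2$ is necessary too, for every estimator, up to a power of $\log(d/\kappa)$ and provided $\kappa$ is below an inverse power of $\log d$.
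\end{abstract}

\keywords{Copula, Gibbs sampler, graphical model, Kendall's tau, minimax lower bound, nonparanormal distribution}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $V$ be a set of $p\ge2$ nodes, and let $\Theta=(\theta_{uv})\in\R^{V\times V}$ be positive definite with unit diagonal. The graph $G$ of $\Theta$ joins distinct nodes $u$ and $v$ when $\theta_{uv}\neq0$. If $Z\sim N(\mu,\Theta^{-1})$, then $-\theta_{uv}$ is the partial correlation of $Z_u$ and $Z_v$ given all other coordinates, and $G$ is the conditional independence graph of $Z$. It is also the conditional independence graph of $X=(f_v(Z_v))_{v\in V}$ for any strictly increasing functions $f_v:\R\to\R$. Such a vector $X$ is said to have a Gaussian copula, or to be \emph{nonparanormal} \cite{LLW}. Affine functions $f_v$ give all nondegenerate normal distributions, so the unit diagonal is no restriction.

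We study the recovery of $G$ from one run of the Gibbs sampler for $X$.

\begin{definition}
\label{def:dynamics}
Give the nodes independent Poisson clocks of rate one, and fix an initial state $Z(0)\in\R^V$. Call $Y=\Theta(Z-\mu)$ the field. When the clock of $v$ rings, the coordinate $Z_v$ receives the increment
\begin{equation}
\label{eq:update}
\xi-Y_v,
\end{equation}
where the noise $\xi$ is a new, independent standard normal variable. The process $X(t)=(f_v(Z_v(t)))_{v\in V}$ is the nonparanormal Glauber dynamics.
\end{definition}

Each update redraws $X_v$ from its conditional distribution given the other coordinates. The data are $X(t)$ for $0\le t\le T$, and they contain about $pT$ updates. The update times are visible because every update almost surely changes a value.

\begin{definition}
\label{def:minimax}
For an integer $1\le d<p$ and $0<\kappa\le1$, let $\mathcal M(p,d,\kappa)$ consist of all choices of $(\Theta,\mu,f,Z(0))$ such that $G$ has maximum degree at most $d$ and $|\theta_{uv}|\ge\kappa$ on every edge. The minimax observation time $T^*(p,d,\kappa,\delta)$ is the infimum of all $T$ for which some estimator equals $G$ with probability at least $1-\delta$ throughout $\mathcal M(p,d,\kappa)$.
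\end{definition}

There is no lower bound on the eigenvalues of $\Theta$, so the chain may stay far from equilibrium for the whole observation period. For independent normal samples, the analogous class was studied in \cite{MVL}.

Learning from Glauber dynamics goes back to Bresler, Gamarnik and Shah \cite{BGS}, who treated binary variables; see also \cite{GMM}. The first Gaussian results \cite{TRD} assume a condition that forces fast mixing. Shen, Wu, Majid and Moitra removed that condition.

\begin{theorem}[\cite{SWMM}]
\label{thm:background}
For the normal distributions in $\mathcal M(p,d,\kappa)$, a polynomial-time algorithm recovers $G$ with probability $1-\delta$ from observation time $O(d^3\kappa^{-5}\log(p/\delta))$. Every estimator that succeeds with probability $1/2$ needs observation time $\Omega(\kappa^{-2}\log p)$.
\end{theorem}

They pose the gap between these bounds as an open problem. Tirukkonda and Dasarathy \cite{TD} later reached $d^4\kappa^{-2}$ up to logarithms, using an exhaustive search over sets of $d$ nodes.

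We close the gap in $\kappa$ with a polynomial-time algorithm, and for Gaussian copulas we close the gap in $d$ up to logarithms. Our results read
\begin{equation}
\label{eq:summary}
\frac{c\,d^2}{\kappa^2\log^{24}(2d/\kappa)}\,\log\frac{p}{d\delta}
\;\le\; T^*(p,d,\kappa,\delta)\;\le\;
\frac{C\,d^2}{\kappa^2}\,\log\frac{p}{\delta}.
\end{equation}
The upper bound always holds, and the lower bound holds under the conditions of Theorem~\ref{thm:lower}. Throughout, $c$ and $C$ denote positive absolute constants whose values may change from line to line.

Our starting point is the work of Harris and Drton \cite{HD} on the PC algorithm for independent samples. Building on \cite{LHYLW}, they threshold statistics formed from rank correlations, which do not depend on $f$ and concentrate without any moment assumption. That second property is useful here even for normal margins, since increments far from equilibrium can have any magnitude.

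Section~\ref{sec:concordance} adapts Kendall's concordance to the dynamics. Section~\ref{sec:algorithm} presents the algorithm, the two bounds and a consistency statement, and compares them with earlier work. The bounds are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:conclusion} states what our results leave undecided.

\section{Concordance of increments}
\label{sec:concordance}

Kendall's $\tau$ is the expected product of the signs of two differences. If $(D,R)$ is a centered normal pair with correlation $\rho$, then
\begin{equation}
\label{eq:arcsine}
\E[\sign(D)\sign(R)]=\frac{2}{\pi}\arcsin\rho;
\end{equation}
see \cite{Kruskal}. With independent samples, the differences are taken between two observations. We use increments of the trajectory instead. Their signs are the same for $X$ and $Z$.

Consider three successive updates, of the nodes $u,v,u$ in this order, with no other update in between. We call this an \emph{isolated probe}. Write $\theta=\theta_{uv}$, let $y$ be the field beforehand, and let $\xi_1,\xi_2,\xi_3$ be the noise variables. The first increment is $\xi_1-y_u$. With $a=\theta y_u-y_v$, the second and third increments are
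\begin{equation}
\label{eq:probe}
D=a+\xi_2-\theta\xi_1,\qquad R=\xi_3-\xi_1-\theta D.
\end{equation}
The \emph{score} of the probe is $\sign(D)\sign(R)$. The pair $(D,R)$ is normal, both variances lie in $[1,2]$, and
\begin{equation}
\label{eq:moments}
\E D=a,\qquad \E R=-\theta a,\qquad \operatorname{Cov}(D,R)=-\theta^3.
\end{equation}

Because $\xi_1$ enters both increments, the ratio $-R/D$ is not centered at $\theta$. For this reason the mixing-free pattern tests in \cite{SWMM,TD} use the rarer pattern $u,u,v,u$. A test of concordance needs less. By \eqref{eq:moments}, the product of the means and the covariance never have opposite signs, whatever the state. We will see that the expected score therefore always has the sign of $-\theta$.

To measure the size of this signal, define the \emph{load} of a pair $e=\{u,v\}$ as
\begin{equation}
\label{eq:load}
\ell_e(y)=\min\bigl\{1,\;|\theta_{uv}|\,(1+|y_u|+|y_v|)\bigr\}.
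\end{equation}
Note that $\ell_e\ge|\theta_{uv}|$, and that $\ell_e=0$ if $e$ is not an edge. The load also bounds the disturbance that $e$ causes in the probes of other pairs. Thus an edge can cause only a limited disturbance before it is detected.

\section{Rank probing algorithm}
\label{sec:algorithm}

The algorithm has a window length $h$ and a threshold $\gamma$. It keeps a graph $\hat G$, initially empty, and a counter $K_e$ for each pair $e$, initially zero. It processes the windows $((m-1)h,mh]$ for $m=1,\dots,n$, where $n=\lfloor T/h\rfloor$. A pair is \emph{open} in a window if it is not an edge of $\hat G$ when the window starts. The window is a \emph{probe} of the open pair $\{u,v\}$ if
\begin{enumerate}
\item[(i)] it contains exactly three updates of $u$ and $v$, in the order $u,v,u$ or $v,u,v$;
\item[(ii)] it contains no update of a node adjacent to $u$ or $v$ in $\hat G$.
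\end{enumerate}
For each probe, the product of the signs of the second and third increments is added to the counter of the pair. At the end of the window, every open pair with $|K_e|>\gamma$ is inserted into $\hat G$. The output is the final graph $\hat G$.

A window with $N$ updates takes $O(1+N^2)$ operations. The expected running time is therefore $O(p^2+T/h+pT+p^2hT)$.

\begin{theorem}[Error bound for rank probing]
\label{thm:upper}
There are absolute constants $A\in\mathbb N$ and $B>0$ with the following property. Consider a nonparanormal Glauber dynamics whose graph $G$ has maximum degree at most $d$. For $L\ge1$, run the algorithm with
\[
h=\frac{1}{Ad},\qquad \gamma=8\bigl(h\sqrt{TL}+L\bigr).
\]
If $0<\kappa\le1$ and $T\ge Bd^2L/\kappa^2$, then with probability at least $1-2p^2\exp(-L)$ the output is a subgraph of $G$ that contains every edge with $|\theta_{uv}|\ge\kappa$.
\end{theorem}

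Taking $L=\log(2p^2/\delta)$ gives the upper bound in \eqref{eq:summary}, with expected running time $O(p^2d\,\kappa^{-2}\log(p/\delta))$. The tuning does not use $\kappa$.

\begin{theorem}[Lower bound for all estimators]
\label{thm:lower}
There is an absolute constant $c>0$ such that, if $p\ge4d$, $\delta\le1/4$ and $\kappa\log^{12}(2d)\le c$, then
\[
T^*(p,d,\kappa,\delta)\;\ge\;\frac{c}{\kappa^2}\,
\max\left\{\log\frac p\delta,\;\frac{d^2}{\log^{24}(2d/\kappa)}\log\frac{p}{d\delta}\right\}.
\]
\end{theorem}

The two theorems locate the boundary of high-dimensional consistency.

\begin{corollary}[Consistency]
\label{cor:consistency}
Let $p$, $d$ and $\kappa$ depend on $T$, with $\log p\asymp T^a$, $d\asymp T^b$ and $\kappa\asymp T^{-s}$ for constants $a,s>0$ and $b\ge0$. If $a+2b+2s<1$, then rank probing recovers $G$ with probability tending to one, uniformly over $\mathcal M(p,d,\kappa)$. If $a+2b+2s>1$, then no estimator does so.
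\end{corollary}

\begin{proof}
In the first case, apply Theorem~\ref{thm:upper} with $L=3\log p$. In the second case, Theorem~\ref{thm:lower} applies with $\delta=1/4$ for large $T$. Its bound is at least a constant times $T^{a+2b+2s}/\log^{24}T$, which exceeds $T$.
\end{proof}

For normal margins, Theorem~\ref{thm:upper} shortens the observation time in Theorem~\ref{thm:background} by a factor of $d/\kappa^3$. It also improves on both guarantees in \cite{TD}. One of these is of order $d^4\kappa^{-2}$ up to logarithms. The other is of order $d^2\kappa^{-2}$ times logarithms that involve the conditioning of $\Theta$ and the initial state, so it is not uniform over the class. Both contain a term $\log(1/\kappa)$ that is absent from our bound, and both enumerate candidate neighborhoods.

Some ingredients of our method come from this literature. Short windows with prescribed update patterns are used in \cite{BGS,GMM,TRD,SWMM}. Requiring the candidate neighbors to stay still is an idea from \cite{TD}. Our analysis shows that it suffices to require this of the neighbors found so far, which removes the search. The use of a small-ball bound in place of mixing follows \cite{SMTJR,TD}. Our version, Lemma~\ref{lem:field}, has constants that do not depend on $d$.

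\section{Proof of the error bound}
\label{sec:upper}

We need three lemmas. The first bounds the signal in an isolated probe when the field is not too small, and the second shows that this happens often. The third compares the probes of the algorithm with isolated ones. Put $c_1=1/2000$.

For $e=\{u,v\}$, let $g_e(y)$ be the sum of the expected scores of the isolated probes $u,v,u$ and $v,u,v$, both started from the field $y$.

\begin{lemma}[Signal in a probe]
\label{lem:signal}
If $\theta_{uv}=0$, then $g_e=0$. Otherwise,
\[
-\sign(\theta_{uv})\,g_e(y)\;\ge\;c\,\ell_e(y)\,\mathbf 1\bigl\{\max(|y_u|,|y_v|)\ge c_1\bigr\}.
\]
\end{lemma}

\begin{proof}
Use the notation of \eqref{eq:probe}. If $\theta=0$, then $R$ is centered and independent of $D$, which proves the first claim.

Otherwise, put $R'=-\sign(\theta)R$. The pair $(D,R')$ has means $(a,|\theta|a)$ and covariance $|\theta|^3>0$. Hence $\E[\sign R'\mid D]$ increases with $D$, and the two signs have nonnegative covariance. A normal variable with mean $x\ge0$ and variance at most $2$ has expected sign at least $\frac12\min(1,x)$. It follows that
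\begin{equation}
\label{eq:product}
\E[\sign(D)\sign(R')]\ge\tfrac14\min(1,|a|)\min(1,|\theta a|)\ge0.
\end{equation}
So it is enough to prove the bound for one of the two orders.

Suppose $|\theta|\le1/2$ and $s=\max(|y_u|,|y_v|)\ge c_1$. One of the orders has $|a|\ge s/2$. Since $1+|y_u|+|y_v|\le3s/c_1$, the claim follows from \eqref{eq:product}.

Suppose $|\theta|>1/2$. The correlation of $D$ and $R'$ is then at least $1/16$. For $a=0$, the left side of \eqref{eq:product} is at least $1/(8\pi)$ by \eqref{eq:arcsine}. Adding the means changes each sign with probability at most $|a|/\sqrt{2\pi}$, so in general it is at least $1/(8\pi)-2|a|$. Use this bound when $|a|\le1/100$ and \eqref{eq:product} otherwise. Either way we obtain an absolute constant, and $\ell_e\le1$.
\end{proof}

\begin{lemma}[Size of the field]
\label{lem:field}
For every node $v$ and every initial state, $\PP(|Y_v(1)|\ge c_1)\ge c_1$.
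\end{lemma}

\begin{proof}
Write $\Theta_k$ for column $k$ of $\Theta$. If an update of $k$ takes $Z$ to $Z^+$, then for every vector $w$,
\[
w^T(Z^+-\mu)=(w-w_k\Theta_k)^T(Z-\mu)+w_k\xi .
\]
Read the clocks on $[0,1]$ backwards; they are again independent Poisson clocks. Define a process $(w,Q)$ that starts from $(\Theta_v,0)$ and jumps to $(w-w_k\Theta_k,\,Q+w_k^2)$ when the reversed clock of $k$ rings. Given the clocks, $Y_v(1)$ is normal with variance $Q(1)$.

Let $H=(I+\Theta)^{-1}$ and $r=w^THw$. Then $r\le\|w\|^2$, and the Cauchy--Schwarz inequality gives $w_k^2\le(1+\theta_{kk})r=2r$. In particular $r(0)\ge1/2$. Rescale $w$, and $Q$ with it, so that $r(0)=1$. We claim that
\begin{equation}
\label{eq:Q}
\PP(Q(1)\ge\epsilon)\ge\epsilon\qquad\text{for }\epsilon=10^{-3}.
\end{equation}

A ring of $k$ changes $r$ by
\[
-2w_k\,\Theta_k^THw+w_k^2\,\Theta_k^TH\Theta_k .
\]
We have $0\preceq\Theta H\preceq I$ and $\Theta H\Theta\preceq\Theta$, so $\Theta_k^TH\Theta_k\le1$. Therefore the sum of these changes over $k$, which is the drift of $r$, is at most $2\|w\|^2$ in absolute value. A single change is at most $|w_k|(2\sqrt r+|w_k|)$ in absolute value.

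Let $\tau$ be the first time at which $Q\ge\epsilon$ or $|r-1|\ge1/2$, capped at $1$. Before $\tau$ we have $w_k^2\le3$ and $\|w\|^2\ge1/2$, and a ring of $k$ changes $r$ by at most $5|w_k|$. Suppose \eqref{eq:Q} fails. Then
\[
\eta:=\E\int_0^\tau\|w(s)\|^2\,ds=\E\,Q(\tau)\le\epsilon+3\,\PP(Q(1)\ge\epsilon)\le4\epsilon .
\]
Markov's inequality gives $\PP(\tau=1)\le2\eta$. Splitting $r$ into its drift and a martingale gives $\E|r(\tau)-1|\le2\eta+5\sqrt\eta$. The three possible reasons for stopping thus have total probability at most
\[
\epsilon+2\eta+2(2\eta+5\sqrt\eta)<1,
\]
a contradiction. This proves \eqref{eq:Q}.

Undoing the rescaling, the conditional variance of $Y_v(1)$ is at least $1/2000$ with probability at least $10^{-3}$. A normal variable with such a variance exceeds $c_1$ in absolute value with probability at least $1/2$.
\end{proof}

From now on $h=1/(Ad)$ with $A\ge8$. The constants $c$ and $C$ do not depend on $A$. Any $2d+2$ clocks all stay silent during a window with probability at least $\exp(-4/A)\ge1/2$.

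In the next lemma we condition on the past at the start of a window, which we relabel as $(0,h]$. Let $y=Y(0)$, and put $\lambda_{e'}=\E\,\ell_{e'}(Y(h))$ for each pair $e'$. For an open pair $e=\{u,v\}$, let $S$ be the set of nodes adjacent to $u$ or $v$ in $\hat G$. If $\hat G\subseteq G$, then a probe of $e$ with a given order occurs with probability
\begin{equation}
\label{eq:probeprob}
\pi_e=\frac{h^3}{6}\exp\bigl(-(|S|+2)h\bigr)\in\Bigl[\frac{h^3}{12},\frac{h^3}{6}\Bigr].
\end{equation}
Let $\mathcal O(e)$ be the set of open edges of $G$, other than $e$, that contain $u$ or $v$. It has at most $2d$ elements.

\begin{lemma}[Error from undetected edges]
\label{lem:bias}
Suppose $\hat G\subseteq G$ at the start of the window and $e$ is open. The amount $\Delta K_e$ added to its counter satisfies
\[
\bigl|\E\,\Delta K_e-\pi_e\,g_e(y)\bigr|\le Ch^4\Bigl(d\,\ell_e(y)+\sum_{e'\in\mathcal O(e)}\lambda_{e'}\Bigr).
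\]
\end{lemma}

\begin{proof}
The load of $e'$ changes only when one of at most $2d+2$ nodes is updated. Hence
\begin{equation}
\label{eq:persist}
\E\,\ell_{e'}(Y(s))\le2\lambda_{e'},\qquad 0\le s\le h.
\end{equation}
Let $V'=V\setminus(S\cup\{u,v\})$, and let $Y^\circ$ be the field of the dynamics in which only the clocks of $V'$ ring. This is the original dynamics conditioned on an event of probability at least $1/2$, so
\begin{equation}
\label{eq:frozen}
\E\,\ell_{e'}(Y^\circ(s))\le4\lambda_{e'}.
\end{equation}
Every edge of $G$ between $V'$ and $\{u,v\}$ belongs to $\mathcal O(e)$.

Condition on a probe with order $u,v,u$ and on its three times. The clocks of $V'$ are unaffected. Define a \emph{decoupled} process with the same clocks as follows. The nodes $u,v$ are updated as if $V'$ kept its initial values, and $V'$ is updated as if $u,v$ kept theirs. In this process, $u$ and $v$ perform an isolated probe, and the increments in $V'$ are governed by $Y^\circ$.

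Couple the true and decoupled processes one update at a time. While their states agree, the next values are normal with variance one and means that differ by some amount $\beta$. They can be made equal except with probability $\min(1,|\beta|)$. So the processes ever differ with probability at most $\E\sum\min(1,|\beta|)$, where the sum runs over the updates of the decoupled process.

At an update of $w\in V'$ at time $s$,
\[
|\beta|=\bigl|\theta_{wu}(Z_u(s)-Z_u(0))+\theta_{wv}(Z_v(s)-Z_v(0))\bigr|.
\]
This is zero for all but $2d$ nodes $w$. The displacement of $v$ is $0$ or $D$, and that of $u$ is $0$, $\xi_1-y_u$ or $\xi_3-y_u-\theta_{uv}D$. With $\Xi=|\xi_1|+|\xi_2|+|\xi_3|$, we obtain from \eqref{eq:probe} that
\[
|\beta|\le|\theta_{wu}|(2|y_u|+\Xi)+|\theta_{wv}|(|y_v|+\Xi)+|\theta_{uv}|(|y_u|+|y_v|).
\]
Each clock rings $h$ times on average, and $\E\,\Xi\le3$. These updates therefore contribute at most
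\[
3h\Bigl(2d\,\ell_e(y)+\sum_{e'\in\mathcal O(e)}\ell_{e'}(y)\Bigr),
\]
where $\ell_{e'}(y)\le2\lambda_{e'}$ by \eqref{eq:persist}.

At each of the three updates of a node $x\in\{u,v\}$, the difference $\beta$ is, up to sign, the sum of the earlier increments of the nodes $w\in V'$ weighted by $\theta_{xw}$. Since $\min(1,|\cdot|)$ is subadditive, \eqref{eq:update} and \eqref{eq:frozen} give
\[
\E\min(1,|\beta|)\le\sum_{w\in V'}\int_0^h\E\min\bigl\{1,|\theta_{xw}|(1+|Y_w^\circ(s)|)\bigr\}\,ds
\le4h\sum_{e'\in\mathcal O(e)}\lambda_{e'}.
\]

The expected scores of the two processes differ by at most twice the probability that the coupling fails. Multiply by $\pi_e\le h^3/6$ and add the same bound for the other order.
\end{proof}

We will use two martingale inequalities. The first is Freedman's \cite{Freedman}. If martingale differences are bounded by $2$ and their conditional variances sum to at most $\sigma^2$, then with probability at least $1-2\exp(-L)$ all partial sums are at most $\sigma\sqrt{2L}+4L/3$ in absolute value. For the second, let $x_j\in[0,1]$ be adapted, with conditional means $\bar x_j$. Then $\exp\sum_{j\le N}(\bar x_j/2-x_j)$ is a supermartingale, so with probability at least $1-\exp(-L)$,
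\begin{equation}
\label{eq:ville}
\sum_{j\le N}\bar x_j\le2\sum_{j\le N}x_j+2L\qquad\text{for all }N.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $y^m=Y((m-1)h)$, and let $\lambda_e(m)$ be the conditional mean of $\ell_e(y^{m+1})$ at the start of window $m$. With probability at least $1-2p^2\exp(-L)$, the following three statements hold for all $N\le n$.
\begin{enumerate}
\item[(i)] For every pair $e$, the counter after $N$ windows is within $\gamma/4$ of the sum of the conditional means of its increments.
\item[(ii)] For every edge $e$, we have $\sum_{m\le N}\lambda_e(m)\le2\sum_{m\le N}\ell_e(y^m)+4L$.
\item[(iii)] For every node $v$, we have $h^3N\le C\bigl(h^3\,\#\{m\le N:|y_v^m|\ge c_1\}+L\bigr)$.
\end{enumerate}
Statement (i) is Freedman's inequality with $\sigma^2=nh^3/3\le h^2T/3$. Statement (ii) is \eqref{eq:ville} after a shift of the index by one. For (iii), split the grid times $(m-1)h\ge1$ into $1/h$ sequences with unit spacing. Apply Lemma~\ref{lem:field} and \eqref{eq:ville} to each sequence, with $L+\log(1/h)$ in place of $L$. Summing gives
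\[
c_1(N-1/h)\le2\,\#\{m\le N:|y_v^m|\ge c_1\}+\frac2h\Bigl(L+\log\frac1h\Bigr),
\]
and multiplication by $h^3$ yields (iii). The total failure probability is at most $\bigl(3\binom p2+p\bigr)\exp(-L)$. The rest of the argument is deterministic.

Let $M$ be the first window at whose end a non-edge is inserted, or $M=n$ if there is none. Lemma~\ref{lem:bias} applies in all windows up to $M$. Among these, a pair $e$ is open in an initial segment $1,\dots,M_e$. Define
\[
\Lambda_e=h^3\sum_{m\le M_e}\ell_e(y^m),\qquad \Lambda=\max_e\Lambda_e,\qquad
F_e=\sum_{m\le M_e}\pi_e(m)\,g_e(y^m).
\]
Sum Lemma~\ref{lem:bias} over $m\le M_e$. An edge $e'$ contributes only while it is open, and (ii) gives $h^3\sum_{m\le M_{e'}}\lambda_{e'}(m)\le2\Lambda+4L$. Using (i) and $dh=1/A$, we find that after window $M$,
\begin{equation}
\label{eq:counter}
|K_e-F_e|\le\frac\gamma4+\frac{C}{A}(\Lambda+L)\qquad\text{for every pair }e.
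\end{equation}

Now let $e=\{u,v\}$ be an edge. Let $\Lambda'_e$ be the part of $\Lambda_e$ that comes from windows with $\max(|y_u^m|,|y_v^m|)\ge c_1$. In the other windows $\ell_e\le2|\theta_{uv}|$, and in all windows $\ell_e\ge|\theta_{uv}|$. By (iii), Lemma~\ref{lem:signal} and \eqref{eq:probeprob},
\begin{equation}
\label{eq:loadsignal}
\Lambda_e\le\Lambda_e'+2|\theta_{uv}|h^3M_e\le C(\Lambda'_e+L)\le C(|F_e|+L).
\end{equation}

A counter stops once it passes the threshold, so $|K_e|\le\gamma+1$. Since also $1\le L\le\gamma$, the bounds \eqref{eq:counter} and \eqref{eq:loadsignal} give
\[
\Lambda+L\le C_1\gamma+\frac{C_1}{A}(\Lambda+L)
\]
for an absolute constant $C_1$. If $A\ge2C_1$, then $\Lambda+L\le2C_1\gamma$. Fix $A$ so large that, in addition, the right side of \eqref{eq:counter} is at most $\gamma/2$.

A non-edge has $F_e=0$ and hence $|K_e|\le\gamma/2$ after window $M$. So no non-edge is inserted then. This means that $M=n$ and that the output is a subgraph of $G$.

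Finally, if the edge $e=\{u,v\}$ is never inserted, then $|\theta_{uv}|h^3n\le\Lambda_e\le2C_1\gamma$. As $n\ge T/(2h)$, this gives
\[
|\theta_{uv}|\le32\,C_1\left(\sqrt{\frac{L}{h^2T}}+\frac{L}{h^2T}\right).
\]
The right side is less than $\kappa$ when $T\ge Bd^2L/\kappa^2$ and $B$ is large enough.
\end{proof}

\section{Proof of the lower bound}
\label{sec:lower}

The \emph{rank data} of a trajectory consist of the update times of each node and the ordering of the values taken by that node, including its initial value. An estimator is \emph{rank-based} if it is a possibly randomized function of the rank data. Lemma~\ref{lem:ramsey} in the appendix reduces the lower bound to such estimators.

We construct two models in which a persistent drift decides almost all comparisons between values. The models differ in the edges among four special nodes. These edges can affect the ranks only when three updates of special nodes fall within time about $1/d$, which happens at rate about $d^{-2}$.

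Let $q=\lceil C_0\log(2d/\kappa)\rceil$, where $C_0$ is a large absolute constant. If the constant in Theorem~\ref{thm:lower} is small enough, its hypothesis implies $\kappa q^{12}\le1$. Assume for now that $d\ge4q^5$, and put
\[
k=\Bigl\lfloor\frac{d-3}{2}\Bigr\rfloor\ge\frac d4\ge q^5,\qquad \beta=q^{-5},\qquad\alpha=\sqrt{1-\beta^2},\qquad\rho=\frac{2\kappa}{\beta^2}\le\frac12 .
\]

Take four groups of nodes. Group $i$ has a \emph{hub} $s_i$, together with $k$ \emph{upper} and $k$ \emph{lower} nodes. Let $a_1,\dots,a_4$ be orthonormal vectors. Let $a_1',\dots,a_4'$ be unit vectors orthogonal to all of them, with $a_2'=-a_1'$, $a_4'=-a_3'$ and $\langle a_1',a_3'\rangle=\rho$. Assign $a_i$ to each non-hub in group $i$, and assign $\alpha a_i+\beta a_i'$ to $s_i$. Let $\Theta^\rho$ be the Gram matrix of the assigned vectors, and define $\Theta^0$ in the same way with $0$ in place of $\rho$. Set
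\[
b_v=\begin{cases}q^3&\text{for hubs},\\ 0&\text{for upper nodes},\\ -q^5&\text{for lower nodes}.\end{cases}
\]
We consider the dynamics \eqref{eq:update} with $Z(0)=0$ and field $\Theta^0Z-b$ or $\Theta^\rho Z-b$. Both matrices are singular, and we will perturb them at the end.

Let $W_i$ be $\alpha Z_{s_i}$ plus the sum of the non-hub coordinates in group $i$, and put
\[
U=\beta^2(Z_{s_1}-Z_{s_2}),\qquad U'=\beta^2(Z_{s_3}-Z_{s_4}).
\]
Then $(\Theta^\rho Z)_v=W_i$ for a non-hub $v$ in group $i$. An update of $v$ therefore resets $W_i$ to $b_v+\xi$. For the first two hubs,
\begin{equation}
\label{eq:hubfield}
(\Theta^\rho Z)_{s_1}=\alpha W_1+(U+\rho U'),\qquad(\Theta^\rho Z)_{s_2}=\alpha W_2-(U+\rho U').
\end{equation}
The formulas for $s_3$ and $s_4$ are analogous, with $U$ and $U'$ exchanged.

The \emph{nominal increment} of an update of $v$ is $b_v-b_{v'}$, where $v'$ is the previously updated node of the same group. We take $b_{v'}=0$ if there is no such node. The update is \emph{large} if its nominal increment is at least $q^5$ in absolute value. An update of a hub is a \emph{repeat} if $v'=v$, and \emph{ordinary} otherwise. All these notions depend only on the clocks.

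Let $Z$ be the $\Theta^0$-dynamics with noise variables $\xi_j$. Let $\tilde Z$ be the $\Theta^\rho$-dynamics with the same clocks and noise $\xi_j+\Gamma_j$. Here $\Gamma_j=0$ unless update $j$ is a repeat of a hub $s$, in which case
\[
\Gamma_j=(\Theta^\rho\tilde Z-\Theta^0Z)_s,
\]
evaluated just before the update. Thus the two processes have equal increments at repeats. A tilde marks quantities computed from $\tilde Z$.

Divide time into epochs of length
\[
T_1=\frac{k^2}{\kappa^2q^{24}}\ge k^2\ge q^{10}.
\]
Call an epoch \emph{good} if the following hold within it.
\begin{enumerate}
\item[(a)] All noise variables satisfy $|\xi_j|\le q$.
\item[(b)] Each node has at least $q$ updates, and any $q$ consecutive updates of a node include a large one.
\item[(c)] We have $|U|,|U'|\le q$ throughout, and $|U|,|U'|\le q/2$ at the end.
\item[(d)] We have $\sum_j(\Gamma_j\xi_j+\Gamma_j^2/2)\le1/20$.
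\end{enumerate}

\begin{lemma}[Equality of ranks]
\label{lem:ranks}
Suppose (a)--(c) hold in the first $J$ epochs. Then $Z$ and $\tilde Z$ have the same rank data on $[0,JT_1]$, and $|\Gamma_j|\le16\kappa q^{11}$ for all updates in this interval.
\end{lemma}

\begin{proof}
After an update of a non-hub in group $i$, we have $\tilde W_i=W_i$. This also holds initially, and hence just before every ordinary update of $s_i$. By \eqref{eq:hubfield}, an ordinary update of $s_1$ or $s_2$ replaces $\tilde U-U$ by
\[
(1-\beta^2)(\tilde U-U)-\beta^2\rho\,\tilde U'.
\]
No other update changes $\tilde U-U$. The same holds with $U$ and $U'$ exchanged. By induction,
\[
|\tilde U-U|,\ |\tilde U'-U'|\le2\rho q,\qquad|\tilde U|,\ |\tilde U'|\le2q .
\]
So the increments at an ordinary update differ by at most $4\rho q$. Repeats do not change $\tilde W_i-W_i$, which is therefore always at most $4\rho q$ in absolute value. It follows that all corresponding increments differ by at most $4\rho q\le2q$. By \eqref{eq:hubfield}, it also follows that $|\Gamma_j|\le8\rho q=16\kappa q^{11}$.

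In the process $Z$, an update of $s_1$ replaces $W_1$ by
\begin{equation}
\label{eq:W}
\beta^2W_1+\alpha(q^3+\xi-U),
\end{equation}
and similarly for the other hubs. Since $1-\alpha\le\beta^2=q^{-10}$, induction shows that $W_i$ stays within $3q$ of $b_{v'}$, where $v'$ is the last updated node of group $i$. Hence each increment of $Z$ is within $6q$ of its nominal value, and each increment of $\tilde Z$ is within $8q$. Moreover, increments with nominal value zero are identical in the two processes. For hubs this holds by construction, and for non-hubs it holds because then $\tilde W_i=W_i$.

The ordering of two values of a node is the sign of a sum of consecutive increments of that node. The possible nonzero nominal increments are
\[
q^5,\ -q^3\quad\text{(upper)},\qquad -q^5,\ -q^5-q^3\quad\text{(lower)},\qquad q^5+q^3,\ q^3\quad\text{(hub)}.
\]
In particular, the large increments of a node all have the same sign. By (b), a node has at most $2q-2$ consecutive updates that are not large.

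If the sum contains $r\ge1$ large increments, then it has at most $4rq$ terms. In both processes it has the sign of the large increments, because $rq^5>4rq(q^3+8q)$. If it contains no large increment but has a nonzero nominal term, then it has the sign of that term, because $q^3>16q^2$. In the remaining case the two sums are equal.
\end{proof}

\begin{lemma}[Probability of a good epoch]
\label{lem:good}
Condition on any past in which all earlier epochs are good. If $C_0$ is large enough, the next epoch is good with probability at least $\exp(-1/20)$.
\end{lemma}

\begin{proof}
We show that the probability of failure tends to zero as $C_0\to\infty$, uniformly in $d$ and $\kappa$. For $C_0\ge30$, the expected number of updates in an epoch is at most $4dT_1\le d^3/\kappa^2\le\exp(q/10)$. A union bound now handles (a).

Given the past at its previous update, or at the start of the epoch, the next update of a node is large with probability at least $k/(2k+1)\ge1/3$. So a run of $q$ updates without a large one occurs with probability at most $2\exp(q/10)(2/3)^q$. A given node has fewer than $q$ updates with probability at most $\exp(-T_1/8)$. This handles (b).

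For (c) it suffices to treat $U$. Replace any noise variable with $|\xi|>q$ by zero, which changes nothing when (a) holds. Each ring of $s_1$ or $s_2$ replaces $U$ by
\[
(1-\beta^2)U+\beta^2\zeta,\qquad\zeta=\pm(q^3+\xi-\alpha W_i),
\]
where $s_i$ is the hub that rings and the sign is positive for $i=1$. Until $|U|$ first exceeds $q$, \eqref{eq:W} gives $|W_i|\le q^5+q$ and so $|\zeta|\le2q^5$. After that time, continue the recursion with $\zeta=0$.

Condition on the past at the previous ring of these two hubs, or at the start of the epoch. With probability at least $1-2/k$, both groups have a non-hub update before the next such ring. On that event $W_1$ and $W_2$ have the same distribution, and the hub is chosen by an independent fair coin, so $\zeta$ has mean zero. The conditional mean of $\zeta$ is therefore at most $4q^5/k\le4$ in absolute value.

Let $U_j$ be the value after $j$ of these rings in the epoch. Then
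\[
U_j-(1-\beta^2)^jU_0=\sum_{l\le j}\beta^2(1-\beta^2)^{j-l}\zeta_l .
\]
The weights sum to at most $1$, and their squares sum to at most $\beta^2=q^{-10}$. By the Azuma--Hoeffding inequality, the right side exceeds $4+q/8\le q/4$ in absolute value with probability at most $2\exp(-q^2/512)$. Take a union bound over $j\le4T_1$. The number of these rings in the epoch is Poisson with mean $2T_1$, so with probability tending to one it lies between $\beta^{-2}$ and $4T_1$. Since $|U_0|\le q/2$, we obtain $|U|\le3q/4$ throughout and $|U|\le q/2$ at the end.

For (d), note that $(\Theta^\rho\tilde Z-\Theta^0Z)_s$ vanishes right after an ordinary update of the hub $s$. It is not changed by repeats of $s$ or by non-hub updates in other groups. So $\Gamma_j\ne0$ at an update of $s$ requires the following pattern. Looking backwards in time, we meet another hub and then $s$, both before any non-hub in the group of $s$.

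For a ring of $s$ at a given time, this pattern occurs within the epoch with probability at most $\frac3{2k}\cdot\frac1{2k}$. It can reach into the previous epoch only if the ring precedes the first non-hub update of the group in the present epoch. Each hub has on average at most $1/(2k)$ such rings. The expected number of nonzero $\Gamma_j$ is thus at most
\[
\frac{3T_1}{k^2}+\frac2k\le\frac{4}{\kappa^2q^{24}} .
\]
Except with probability $4/q$, their number is at most $\kappa^{-2}q^{-23}$. If (a)--(c) hold as well, then Lemma~\ref{lem:ranks} gives $\sum_j\Gamma_j^2\le256/q$.

Given the clocks, $\Gamma_j$ depends only on earlier noise. The sum $\sum_j\Gamma_j\xi_j$, stopped just before $\sum_j\Gamma_j^2$ would exceed $256/q$, is therefore a martingale with variance at most $256/q$. Chebyshev's inequality gives (d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose an estimator has error probability at most $\delta$ on $\mathcal M(p,d,\kappa)$ from observation time $T$.

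The first term in the maximum is the lower bound of \cite{SWMM}, with the dependence on $\delta$ made explicit. We may assume $\kappa\le1/2$. Take $\mu=Z(0)=0$, and let each $f_v$ be the identity. Let $\PP_0$ be the law for $\Theta=I$, and let $\PP_e$ be the law for the single edge $e=\{u,v\}$ with $\theta_{uv}=\kappa$. For some $e$, the estimator returns this one-edge graph with $\PP_0$-probability at most $\delta/p$. From the initial state $0$, the second moments of $Z(t)$ are at most the stationary ones. Hence
\[
\frac34\log\frac p\delta-\log2\le\mathrm{KL}(\PP_e\,\|\,\PP_0)=\frac{\kappa^2}2\int_0^T\E_e\bigl[Z_u(t)^2+Z_v(t)^2\bigr]dt\le2\kappa^2T .
\]
So $T\ge\log(p/\delta)/(4\kappa^2)$. If $d<4q^5$, this implies the whole theorem.

Now let $d\ge4q^5$ and $J=\lceil T/T_1\rceil$. Let $\mathcal G$ be the event that the first $J$ epochs are good. By Lemma~\ref{lem:good}, $\PP(\mathcal G)\ge\exp(-J/20)$. Consider a rank-based test between the two singular models, and let $\psi$ be its probability of choosing $\Theta^0$. Given the clocks, the map $\xi\mapsto\xi+\Gamma$ is affine and triangular with Jacobian one. Changing variables and using Lemma~\ref{lem:ranks} and (d), we see that the error probability under $\Theta^\rho$ is
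\[
\E\Bigl[\psi(\tilde Z)\exp\Bigl(-\sum_j(\Gamma_j\xi_j+\Gamma_j^2/2)\Bigr)\Bigr]\ge\exp(-J/20)\,\E[\psi(Z)\mathbf 1_{\mathcal G}].
\]
The error probability under $\Theta^0$ is at least $\E[(1-\psi(Z))\mathbf 1_{\mathcal G}]$. So the average of the two is at least $\frac12\exp(-J/10)$.

The construction has $8k+4\le4d$ nodes. Take $N=\lfloor p/(4d)\rfloor$ disjoint copies and leave the remaining nodes isolated. In each copy, choose $\Theta^0$ or $\Theta^\rho$ by an independent fair coin. The choices remain independent given the rank data. Hence a rank-based estimator identifies all of them with probability at most $(1-\frac12\exp(-J/10))^N$.

To obtain members of $\mathcal M(p,d,\kappa)$, replace each matrix $\Theta$ by $\Theta_\epsilon=(\Theta+\epsilon I)/(1+\epsilon)$ with $0<\epsilon\le1$, and take $\mu=\Theta_\epsilon^{-1}b$. All degrees are at most $2k+3\le d$. The nonzero off-diagonal entries of $\Theta$ have absolute value $1$, $\alpha$, $\beta^2$ or $\beta^2\rho=2\kappa$, so those of $\Theta_\epsilon$ have absolute value at least $\kappa$. The graph determines each coin through the edge $\{s_1,s_3\}$. For fixed clocks and noise, the trajectory is continuous in $\epsilon$, and ties have probability zero. So the laws of the rank data converge in total variation as $\epsilon\to0$.

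Apply Lemma~\ref{lem:ramsey} to these $2^N$ models, and let $\eta\to0$ and then $\epsilon\to0$. We obtain
\[
1-\delta\le\bigl(1-\tfrac12\exp(-J/10)\bigr)^N .
\]
Since $-\log(1-\delta)\le4\delta/3$, this gives $J\ge10\log(3N/(8\delta))\ge4$. Therefore
\[
T\ge(J-1)T_1\ge c\,T_1\log\frac{p}{d\delta},\qquad\text{where }T_1\ge\frac{d^2}{16\,\kappa^2q^{24}} . \qedhere
\]
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The directions of the moves in one Glauber trajectory determine the graph after observation time $O(d^2\kappa^{-2}\log(p/\delta))$, and the graph can be computed from them in polynomial time. This holds for every initial state and every condition number. The dependence on $\kappa$, $p$ and $\delta$ is optimal already for normal margins. For Gaussian copulas the exponent of $d$ is optimal as well, even among estimators with unlimited computing time.

Our results have two limits. First, the bounds in \eqref{eq:summary} differ by a power of $\log(d/\kappa)$, which we have not tried to minimize, and the lower bound does not cover fixed $\kappa$ with $d\to\infty$. Second, the proof that $d^2$ is necessary uses both unknown marginal transformations and an initial state far from equilibrium. We make no claim about the optimal dependence on $d$ when the margins are known to be normal or the chain is stationary.

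\appendix
\section{Reduction to ranks}

We show that an estimator can be forced to behave like a rank-based one by a suitable choice of $f$. Using Ramsey's theorem to obtain order invariance is a known device from the theory of decision trees \cite{MSM}. We need the following form of that theorem \cite{Ramsey}: if the subsets of $\mathbb N$ of a fixed finite size are colored with finitely many colors, then some infinite set has all its subsets of that size in one color.

\begin{lemma}[Reduction to rank-based estimators]
\label{lem:ramsey}
Fix $T$, a number $\eta>0$ and finitely many pairs $(\Theta,\mu)$, all with $Z(0)=0$. For every estimator $\hat G$ there are strictly increasing functions $(f_v)$ and a rank-based estimator $\hat G'$ such that, for each of the pairs, the laws of $\hat G$ and $\hat G'$ are within $3\eta$ in total variation.
\end{lemma}

\begin{proof}
Describe a latent trajectory by the sequence $\omega=(v_1,\dots,v_n)$ of updated nodes, the update times, and the new values $z_1,\dots,z_n$. Given $\omega$, the times are independent of the values and have the same law in all models. The values have a joint density.

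For a positive integer $D$, write $Dz_j=k_j+r_j$ with $k_j\in\mathbb Z$ and $r_j\in[0,1)$. The averages of a density over shrinking grid cells converge to it in $L^1$. So for large $D$, replacing the $r_j$ by independent uniform variables changes each law by at most $\eta$ in total variation. Choose $D$, and then $N$, so large that the following event also has probability at least $1-\eta$ in each model: $n\le N$, all $|k_j|\le N$, and the integers $k_j$ belonging to any one node are distinct and nonzero.

Order the nodes. We will choose strictly increasing maps $g_v:\{-N,\dots,N\}\to\mathbb N$ such that the range of $g_u$ lies below that of $g_v$ whenever $u<v$. Put
\[
f_v(z)=g_v(\lfloor Dz\rfloor)+Dz-\lfloor Dz\rfloor\qquad\text{if }|\lfloor Dz\rfloor|\le N,
\]
and extend $f_v$ to a strictly increasing function on $\R$. On the event above, the observed trajectory is determined by $\omega$, the times, the $r_j$, and the $p+n$ distinct integers $g_v(0)$ and $g_{v_j}(k_j)$. These integers are in turn determined by the set $F$ that they form and by their relative order $\sigma$. The order $\sigma$ is a function of the rank data.

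For any set $F\subset\mathbb N$ of size $p+n$ and any graph $H$, let $\phi(F;\omega,\sigma,H)$ be the probability that $\hat G=H$ on the trajectory built from $F$, $\omega$ and $\sigma$. Here the times follow their conditional law and the $r_j$ are independent and uniform. Color $F$ by the array of these probabilities over all $(\omega,\sigma,H)$, each rounded down to a multiple of $2^{-p^2}\eta$. There are finitely many colors. Applying Ramsey's theorem for the sizes $p,\dots,p+N$ in turn, we find an infinite set within which the color of $F$ depends only on its size.

Take the maps $g_v$ with values in this set, and fix a subset $F_n$ of it of size $p+n$ for each $n\le N$. Let $\hat G'$ return $H$ with probability $\phi(F_n;\omega,\sigma,H)$ if $n\le N$, and the empty graph otherwise. This estimator is rank-based. Replacing the $r_j$, discarding the exceptional event and rounding each cost at most $\eta$.
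\end{proof}

\end{document}
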